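\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hs}{\mathfrak{hs}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bS}{\mathbb S}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
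\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Simple partially massless higher-spin superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 8$ we classify the simple complex Lie superalgebras which contain $\mathfrak{so}(n)$ and decompose over it into traceless tensors with two-row Young diagrams $(a,b)$, where $a-b$ is bounded and $b$ is not. These are the candidates for the symmetry algebras of partially massless higher-spin fields of bounded depth. We assume neither an associative product, nor an invariant form, nor finite multiplicities. The superalgebras in question correspond bijectively, by Hamiltonian reduction of a Weyl algebra, to certain associative superalgebras with an $\mathfrak{sl}(2)$-triple and an anti-automorphism. Those with finite multiplicities form four series, and the multiplicity free ones come from the higher symmetries of powers of the Laplacian. Without the bound on $a-b$ we prove that a central extension embeds in an associative or a Poisson reduction.
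\end{abstract}

\maketitle

{\small\noindent 2020 MSC: 17B65, 17B60, 17B81.\\
Keywords and phrases: higher-spin algebra, partially massless field, Weyl algebra, Howe duality, Hamiltonian reduction.}

\section*{Introduction}

The global symmetries of a theory of higher-spin gauge fields on $(n-1)$-dimensional (anti-)de Sitter space form a Lie algebra which contains the isometry algebra $\mathfrak{so}(n)$. A totally symmetric field of spin $s$ and depth $t$ contributes the traceless tensors with Young diagram $(s-1,s-1-t)$, see \cite{SV}. The field is called massless if $t=0$ and partially massless if $t>0$. The basic massless example is the Eastwood--Vasiliev algebra of higher symmetries of the Laplacian \cite{E}, \cite{V}. The symmetries of the powers of the Laplacian give examples of positive depth. They have been studied in \cite{EL}, \cite{GS}, \cite{Mi}, \cite{LS}, and they underlie the theories of \cite{BG} and \cite{BH}.

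All these examples are associative algebras, whereas a gauge theory provides only a Lie bracket. The classification problem asks which Lie algebras with such a spectrum exist. In the massless case it goes back to Fradkin and Vasiliev \cite{FV}. The closest earlier result is due to Boulanger, Ponomarev, Skvortsov and Taronna \cite{BPST}, who obtain the uniqueness of the Eastwood--Vasiliev algebra for $n=5$ and $n\geq8$. They assume depth zero, multiplicity one and an invariant form. For $n\geq 8$ they also impose the Jacobi identity on tensors with traces, and conjecture that this last assumption can be dropped. For positive depth the problem is formulated by Joung and Mkrtchyan \cite{JM}, who stress the difficulty of solving the Jacobi identity for infinitely many spins and go on to study the known examples. We are not aware of any classification in positive depth.

In this paper we solve the problem for simple Lie superalgebras of bounded depth and unbounded spin, with arbitrary multiplicities, for all $n\geq8$. Let $D$ be the Weyl algebra of $\C^n\otimes\C^2$. For an associative or Poisson superalgebra $B$ with an $\mathfrak{sl}(2)$-triple, let $\cA(B)$ be the Hamiltonian reduction of $D\otimes B$, or of its classical limit, by $\mathfrak{sl}(2)$.

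Our first result, Theorem \ref{embedding}, needs no bound on the depth. It states that every simple Lie superalgebra with two-row constituents $(a,b)$ and unbounded $b$ has a central extension which embeds in some $\cA(B)$.

Our second result, Theorem \ref{main}, is the classification in bounded depth. Here the Poisson case does not occur, and the superalgebra consists, up to trivial constituents, of all skew elements of $\cA(B)$ for an involution. We determine exactly which $B$ arise and show that $B$ is unique. For finite multiplicities this leaves four series, of special linear, queer, orthosymplectic and periplectic type. In the multiplicity free case only the symmetries of the powers of the Laplacian and their skew parts remain.

The statements are modelled on the coordinatization of root-graded Lie algebras \cite{BM} and on Herstein's theory of skew elements \cite{He}. To prove them we let the superalgebra act on its own very large constituents. By Howe duality this action is given by a Weyl algebra with twice as many variables as $D$, and the absence of a third row becomes a support condition on symbols. The condition forces the action either to split into two commuting halves or to be of first order. The splitting is an algebraic counterpart of the passage from two-particle to one-particle charges in the theorems of Coleman--Mandula \cite{CM} and Maldacena--Zhiboedov \cite{MZ}.

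Section 1 fixes notation and recalls the necessary invariant theory. Section 2 contains the embedding theorem. In Section 3 we compute the brackets in $\cA(B)$ that we need, and in Section 4 we carry out the classification.

\section{Preliminaries}

We work over $\C$. All subspaces and ideals of superalgebras are $\Z_2$-graded. Formulas are written for even elements and extended by the sign rule.

Fix $n\geq8$, let $V=\C^n$ carry a nondegenerate symmetric form $(\cdot,\cdot)$, and put $G=O(V)$, $\g=\mathfrak{so}(V)$. For a partition $\lambda$ with at most four rows, $V_\lambda$ is the simple $G$-module of traceless tensors of shape $\lambda$, and $\bS_\lambda$ is the Schur functor. The modules $V_{(a,b)}$, $a\geq b\geq 0$, are simple and pairwise nonisomorphic over $\g$. A direct sum $J$ of such modules is a \emph{two-row module}. We write $J_k$ for the sum of its constituents with $a+b=k$, set $J_+=\bigoplus_{k>0}J_k$, and decompose elements as $x=x_0+x_+$. The $SO(V)$-invariants of six vectors are $G$-invariant, so every $\g$-equivariant bilinear map of two-row modules is $G$-equivariant.

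\begin{definition}
A \emph{higher-spin superalgebra} is a Lie superalgebra $L$ with $\g\subset L_{\bar0}$ which is a two-row module and has constituents $V_{(a,b)}$ with arbitrarily large $b$. It has \emph{bounded depth} if $a-b$ is bounded on its constituents. Isomorphisms are required to be the identity on $\g$.
\end{definition}

If the depth is bounded and the multiplicities are finite, the condition on $b$ just says that $\dim L=\infty$.

\subsection{Weyl algebras}
Let $(F,\omega)$ be a symplectic space of dimension $2$ or $4$. The Weyl algebra $D(F)$ is generated by $V\otimes F$ with relations $[u\otimes z,v\otimes w]=(u,v)\omega(z,w)$. We identify it with $S(V\otimes F)$ by symmetrization. Its quadratic part contains commuting copies of $\g$ and $\mathfrak{sp}(F)$, and we write $q_s$ for the element corresponding to $s\in\mathfrak{sp}(F)$. Let $\cH(F)\subset S(V\otimes F)$ be the space of harmonic, i.e.\ traceless, elements. It contains $\g$, and also $S(U\otimes F)$ for every isotropic $U\subset V$. We use the following classical facts, see \cite{KV} and \cite{HTW}.

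\begin{itemize}
\item[(H1)] $\cH(F)=\bigoplus_\lambda V_\lambda\otimes\bS_\lambda F$, and the multiplication map $S(\mathfrak{sp}(F))\otimes\cH(F)\to S(V\otimes F)$ is bijective. Restriction identifies $\cH(F)$ with the regular functions on the null cone $\{q_s=0\text{ for all }s\}$.
\item[(H2)] If $\dim F=4$, the simple $D(F)$-module $\mathcal F=S(V\otimes\C^2)$ equals $\bigoplus V_\lambda\otimes Z_\lambda$, the sum being over $\lambda=(a,b)$. Here $Z_\lambda$ is the generalized Verma module of $\mathfrak{sp}(F)$ with lowest $\mathfrak{gl}(2)$-type $\bS_\lambda\C^2\otimes\det^{n/2}$, and it is simple.
\item[(H3)] If $\lambda,\mu$ have at most two rows and $\nu$ has at most four, then
$\dim\Hom_G(V_\nu\otimes V_\lambda,V_\mu)=\sum_{\xi,\eta,\zeta}c^\nu_{\xi\eta}c^\lambda_{\xi\zeta}c^\mu_{\eta\zeta}$,
where $c$ denotes the Littlewood--Richardson coefficients.
\end{itemize}

By (H1), $D(F)$ is freely generated by $\cH(F)$ as a left and as a right $U(\mathfrak{sp}(F))$-module. Hence for any $\mathfrak{sp}(F)$-module $M$ there is a projection
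$$\kappa:D(F)\otimes M\to\cH(F)\otimes M$$
along the sum of the images of the operators $q_s\otimes1+1\otimes s$, where $q_s$ acts by left multiplication. It is $G$-equivariant and natural in $M$.

Write $\C[F^m]=\bigoplus_\lambda\C[F^m]_\lambda$ for the isotypic decomposition over $GL(F)$. The ideal generated by the $r\times r$ minors is the sum of the components with $\lambda_r>0$. For $X=(u_1,\dots,u_m)\in V^m$ and a linear map $\Theta:\C[F^m]\to M$ vanishing in large degrees, put
$$\Theta[X]=\Theta\bigl(\exp(u_1\otimes z_1+\dots+u_m\otimes z_m)\bigr)\in S(V\otimes F)\otimes M,$$
where $\Theta$ is applied in the variables $z_i\in F$. If $\Theta$ is supported on $\C[F^m]_\lambda$, then $\Theta[X]\in\bS_\lambda V\otimes\bS_\lambda F\otimes M$. If the $u_i$ are linearly independent, then $\Theta[X]$ determines $\Theta$. We call $X$ a \emph{frame} if the $u_i$ are linearly independent and span an isotropic subspace. In that case $\Theta[X]$ is harmonic.

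\subsection{Reductions}
Let $H=\C^2$ with the form $\epsilon=\det$, and put $\s=\mathfrak{sp}(H)=\mathfrak{sl}(2)$, $D=D(H)$, $\cH=\cH(H)$. Let $P=S(V\otimes H)$ be the corresponding Poisson algebra. Weights of $\s$-modules are integers, and $e\in\s$ is a root vector of weight $2$.

A \emph{coordinate algebra} is a nonzero unital associative or Poisson superalgebra $B$ with a Lie homomorphism $\iota:\s\to B_{\bar0}$ whose adjoint action is locally finite. In both cases we write $[\cdot,\cdot]$ for the bracket. We denote by $\cU$ the unital subalgebra generated by $\iota(\s)$, and by $\cU_r$ the span of the products of at most $r$ generators.

The reduction $\cA(B)$ is the algebra of $\s$-invariants of $D\otimes B$ (of $P\otimes B$ in the Poisson case), modulo the invariants of the right ideal generated by the elements $q_s+\iota(s)$. By complete reducibility the corresponding left ideal has the same invariants. The projection $\kappa$ is defined in the Poisson case in the same way, and it identifies
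$$\cA(B)=(\cH\otimes B)^\s=\bigoplus_{a\geq b\geq0}V_{(a,b)}\otimes\Hom_\s(S^{a-b}H,B).$$
The bracket is $\kappa[x,y]$, and $\g=\g\otimes1$ is a subalgebra. For $B=\C$ this is the construction of \cite{V}. If $J\subset\cA(B)$ is a $\g$-submodule, its \emph{coefficient space} $\cf_k(J)$ is the smallest subspace of $B$ with $J_k\subset\cH_k\otimes\cf_k(J)$. It is an $\s$-submodule, and $J_k=(\cH_k\otimes\cf_k(J))^\s$ by (H1).

Let $B$ be associative, and let $\sigma$ be its automorphism acting by $(-1)^j$ on vectors of weight $j$. A \emph{twisted involution} is an even anti-automorphism $*$ of $B$ with $\iota(s)^*=-\iota(s)$ and $x^{**}=\sigma x$. It gives a decomposition
$$B=\bigoplus_{k\in\Z/4\Z}B^k,\qquad B^k=\{x\mid x^*=-\mathrm i^{-k}x\},\qquad \mathrm i=\sqrt{-1},$$
and the weights of $B^k$ have the parity of $k$. Let $\tau$ be the anti-automorphism of $D$ which equals $\mathrm i^k$ in degree $k$. Then $\tau\otimes*$ induces an involution of $\cA(B)$, whose skew elements form the Lie superalgebra $K=K(B)=\bigoplus_{k\geq 0}(\cH_k\otimes B^k)^\s$. We set
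$$K'=K_++[K_+,K_+],\qquad \hs(B)=K'/Z(K'),$$
where $Z$ denotes the center.

\begin{definition}
A \emph{coordinatization} of a higher-spin superalgebra $L$ is an even $\g$-linear map $\chi:L_+\to\cA(B)_+$ which is the identity on $\g$ and satisfies $\chi([x,y]_+)=[\chi x,\chi y]_+$.
\end{definition}

\begin{lemma}\label{central}
Let $L$ be simple and let $\chi$ be a coordinatization. Then $\tL=\chi(L_+)+[\chi(L_+),\chi(L_+)]$ is a subalgebra of $\cA(B)$, and $\tL/Z(\tL)\simeq L$. Every noncentral ideal of $\tL$ contains $\g$.
\end{lemma}

\begin{proof}
For $x,y,v\in L_+$ put $d(x,y)v=\chi[[x,y]_0,v]-[[\chi x,\chi y]_0,\chi v]$. By the Jacobi identities of $L$ and $\cA(B)$, the cyclic sum of $d(x,y)v$ vanishes. Let $x=f\otimes t$, $y=f'\otimes t'$, $v=f''\otimes t''$, where $f,f',f''$ lie in simple modules and $t,t',t''$ in the multiplicity spaces. Then $d(x,y)v=\langle f,f'\rangle f''\otimes d'$, where $\langle\cdot,\cdot\rangle$ is the invariant form and $d'$ is independent of $f,f',f''$. Only the case where $f$ and $f'$ lie in the same module needs attention. Take $f=f'$ nonisotropic and $f''\neq0$ orthogonal to $f$. Two terms of the cyclic sum vanish, so $d'=0$.

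Thus $d=0$, and the pairs $(x,\chi x)$ together with their brackets span a subalgebra $\Lambda\subset L\oplus\cA(B)$. The projection $\Lambda\to L$ is onto, as $L_++[L_+,L_+]$ is an ideal. Its kernel is an ideal of $\g$-invariants, so it commutes with $\Lambda_+$ and equals $Z(\Lambda)$. The kernel of $\Lambda\to\tL$ is an ideal of $L$ not containing $\g$, hence zero. Finally, a noncentral ideal $I$ satisfies $I+Z(\tL)=\tL$, so it contains $[\g,\tL]\supset\g$.
\end{proof}

\section{Symbols and the embedding theorem}

In this section $L$ is a simple higher-spin superalgebra, $\dim F=4$, $W=D(F)$ and $\ft=\mathfrak{sp}(F)$.

\subsection{The action on large constituents}
Write $L=\bigoplus V_\lambda\otimes T_\lambda$ and put $\mathbf Z=\bigoplus Z_\lambda^\vee\otimes T_\lambda$, where $Z_\lambda^\vee$ is the restricted dual. By (H2), $L$ is the space of $\ft$-coinvariants of $\mathcal F\otimes\mathbf Z$.

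Consider the algebra of $\ft$-finite endomorphisms of $\mathbf Z$ and the algebra of $G$-finite endomorphisms of $L$. Each of their elements changes $\lambda$ by a bounded amount. So in each algebra the elements which vanish on all summands with sufficiently large $\lambda_2$ form a two-sided ideal. This ideal is proper because $\lambda_2$ is unbounded. Denote the two quotients by $\cE$ and $\mathcal O$. The action of invariant operators on coinvariants gives a $G$-equivariant algebra homomorphism $(W\otimes\cE)^\ft\to\mathcal O$, which factors through $\kappa$.

\begin{lemma}\label{stable}
The map $(\cH(F)\otimes\cE)^\ft\to\mathcal O$ is bijective.
\end{lemma}

\begin{proof}
For given $\lambda,\mu,\nu$ put $Y=\Hom_\ft(Z_\lambda,(\bS_\nu F)^*\otimes Z_\mu)$. The action of $V_\nu\otimes\bS_\nu F\subset W$ on $\mathcal F$ defines a map
$$\theta:Y^*\to\Hom_G(V_\nu\otimes V_\lambda,V_\mu).$$
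The algebra $W=\cH(F)U(\ft)$ acts densely on $\mathcal F$. Therefore $\theta$ is surjective, and every constituent of $\Hom(V_\lambda,V_\mu)$ occurs in $\cH(F)$.

The multiplicity space of $V_\nu$ on the left is represented by families of elements of $Y'\otimes\Hom(T_\lambda,T_\mu)$, where $Y'=\Hom_\ft((\bS_\nu F)^*\otimes Z_\mu,Z_\lambda)$. Such a family acts on $L$ through the map $Y'\to Y^*$ given by composition, followed by $\theta$. It suffices to show that both maps are bijective when $\lambda_2\geq2|\nu|$. We may assume $\mu_2\geq|\nu|$, since otherwise $Y=Y'=0$.

The module $(\bS_\nu F)^*\otimes Z_\mu$ then has a filtration by modules $Z_{\lambda'}$. These are simple, have distinct central characters for distinct $\lambda'$, and have no self-extensions among weight modules. So the filtration splits and $Y'\simeq Y^*$. Moreover
$$\dim Y=\dim\Hom_{GL(2)}\bigl(\bS_\lambda\C^2,\bS_\nu(\C^2\oplus\C^{2*})\otimes\bS_\mu\C^2\bigr)=\sum c^\nu_{\xi\eta}c^\lambda_{\xi\zeta}c^\mu_{\eta\zeta},$$
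because $(\bS_\xi\C^2)^*\otimes\bS_\lambda\C^2$ is a polynomial representation for $|\xi|\leq|\nu|$. By (H3), $\theta$ is bijective.
\end{proof}

The adjoint action of $L$ now gives a $G$-equivariant map $\rho:L\to(\cH(F)\otimes\cE)^\ft$ with
\begin{equation}\label{rho}
\rho[x,y]=\kappa[\rho x,\rho y],\qquad \rho(x)=x\otimes1\ \text{ for }x\in\g.
\end{equation}
As $L$ is simple, $\rho$ is injective. In particular,
\begin{equation}\label{nonab}
[L_{\geq k},L_{\geq k}]\neq0\ \text{ for all }k,\qquad\text{where }L_{\geq k}=\textstyle\bigoplus_{l\geq k}L_l.
\end{equation}

\subsection{The support of symbols}
Put $R=\C[F^2]$. A \emph{symbol of type} $\lambda$ is a linear map $\alpha:R\to\cE$ supported on $R_\lambda$ such that $\alpha[X]\in\rho(L)$ for all frames $X\in V^2$. By (H1) the elements $\alpha[X]$ span $\rho(L)$. Symbols are $\ft$-equivariant.

For symbols $\alpha,\beta$ define maps on $R\otimes R=\C[F^4]$ by
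$$\alpha\beta(\varphi\otimes\psi)=\alpha(\varphi)\beta(\psi),\quad \beta\alpha(\varphi\otimes\psi)=\beta(\psi)\alpha(\varphi),\quad[\alpha,\beta]=\alpha\beta-\beta\alpha.$$
We denote points of $F^4$ by $(z_1,z_2,w_1,w_2)$. Let $\mathfrak d\subset\C[F^4]$ be the ideal generated by the $3\times3$ minors, and let $\mathfrak c$ be the ideal generated by the four functions $\omega(z_i,w_j)$.

\begin{lemma}\label{support}
Let $\alpha,\beta$ be symbols.
\begin{itemize}
\item[(a)] If $(X,Y)\in V^4$ is a frame, then $[\alpha,\beta][X,Y]\in\rho(L)$. The map $[\alpha,\beta]$ vanishes on $\mathfrak d$.
\item[(b)] The map $\alpha\beta$ vanishes on $\mathfrak{dc}$.
\end{itemize}
\end{lemma}

\begin{proof}
For frames $X=(u_1,u_2)$ and $Y=(v_1,v_2)$, the product formula for exponentials in $W$ gives
\begin{equation}\label{moyal}
[\alpha[X],\beta[Y]]=\bigl(\exp(c/2)\,\alpha\beta-\exp(-c/2)\,\beta\alpha\bigr)[X,Y],\qquad c=\sum_{i,j}(u_i,v_j)\omega(z_i,w_j).
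\end{equation}
Here a function multiplies a linear map by multiplying its argument. If $(X,Y)$ is a frame, the right-hand side is the harmonic element $[\alpha,\beta][X,Y]$. By \eqref{rho} it lies in $\rho(L)$, so it has only two-row components. This proves (a).

Let $\pi$ be $\kappa$ followed by the projection onto the $G$-types with more than two rows. By \eqref{rho}, $\pi$ annihilates \eqref{moyal}. By (a) it also annihilates $[\alpha,\beta][X,Y]$ for arbitrary $X,Y$, because $\bS_{(a,b)}V$ is a two-row module.

Start from a frame $(X,Y)$ and replace $v_j$ by $v_j+tu'$, where $u'$ is isotropic, $(u',u_i)=1$, and $u'$ is orthogonal to the other three vectors. Then $c=t\,\omega(z_i,w_j)$. Subtract the term $[\alpha,\beta][X,Y]$ from \eqref{moyal}, apply $\pi$, and take the coefficient of $t$. We find that $\pi$ annihilates the value of $\omega(z_i,w_j)(\alpha\beta+\beta\alpha)$ at the original frame. So $\alpha\beta+\beta\alpha$ vanishes on $\mathfrak{dc}$, and (b) follows from (a).
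\end{proof}

For a plane $p\subset F$ let $\m_p\subset\C[F^m]$ be the ideal of $p^m$, for $m=2$ or $4$, and let $\mathfrak p\subset\ft$ be the stabilizer of $p$. The plane is either symplectic or Lagrangian, and accordingly we put
$$W_p=S(V\otimes p)+S(V\otimes p^\perp)\qquad\text{or}\qquad W_p=S(V\otimes p)\,(\C+V\otimes F).$$
For a frame $X$, a map $\Theta$ vanishes on $\m_p\m_{p^\perp}$ if and only if $\Theta[X]\in W_p\otimes M$. Hence for any $\cE$-module $S$ the subspace
$$S_0=\{v\in S\mid\alpha(\m_p\m_{p^\perp})v=0\text{ for all symbols }\alpha\}$$
consists of the vectors $v$ with $\rho(L)v\subset W_p\otimes S$. By Lemma \ref{support}(a),
\begin{equation}\label{comm}
[\alpha,\beta](\m_p\m_{p^\perp})S_0=0.
\end{equation}
Call a subspace of $S$ \emph{stable} if it is preserved by $\mathfrak p$ and by all values of symbols. By \eqref{comm} and the equivariance of symbols, $S_0$ is stable.

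\begin{lemma}\label{vacuum}
There are a plane $p$ and an $\cE$-module $S$ with $S_0\neq0$.
\end{lemma}

\begin{proof}
Choose nonzero symbols of the same parity whose types have strictly increasing second rows, and let $\gamma\in\Hom(R,\cE)$ be their sum. The space $\Hom(R,\cE)$ is a module over $\cE\otimes R$. Let $I\subset R$ be the ideal of $2\times2$ minors. Since $R_\lambda\subset I^{\lambda_2}$, no power of $I$ annihilates $\gamma$. So $R\gamma$ has an associated prime $\mathfrak q$ not containing $I$. Let $\gamma'\in R\gamma$ have annihilator $\mathfrak q$, and let $\mathbb K$ be the fraction field of $R/\mathfrak q$. Then $v=\gamma'\otimes1$ is a nonzero vector of $S=(\cE R\gamma')\otimes_{R/\mathfrak q}\mathbb K$.

The homomorphism $R\to\mathbb K$ is a pair $w$ of vectors in $F\otimes\mathbb K$, and they span a plane $p'$. By Lemma \ref{support}(b), $\alpha(\Phi(\cdot,w))v=0$ for all $\Phi\in\mathfrak{dc}$, where $\alpha$ is extended $\mathbb K$-linearly. Under this substitution $\mathfrak d$ and $\mathfrak c$ generate $\m_{p'}$ and $\m_{p'^\perp}$.

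By Witt's theorem some element of $Sp(F\otimes\mathbb K)$ maps a plane $p$ defined over $\C$ to $p'$. The locally finite action of $\ft$ on $\cE$ integrates, so this element acts as an automorphism of $\cE\otimes\mathbb K$. After twisting $S$ by it we have $v\in S_0$.
\end{proof}

We fix such $p$ and $S$, and regard $\rho(x)$ as an element of $W_p\otimes\End S_0$. Formula \eqref{rho} remains valid by the naturality of $\kappa$.

\subsection{The symplectic case}

\begin{proposition}\label{split}
If $p$ is symplectic, then $L$ has a coordinatization with $B$ associative.
\end{proposition}

\begin{proof}
Identify $p$ and $p^\perp$ with $H$, so that $W=D\otimes D$ and $\mathfrak p=\s\oplus\s$. For $x\in L_+$ write $\rho(x)=\chi(x)+\chi'(x)$, where the summands lie in the first and the second copy of $\cH_+\otimes\End S_0$. Their coefficients are values of symbols on $\m_{p^\perp}$ and on $\m_p$ respectively. So $[\chi x,\chi'y]=0$ by \eqref{comm}, and \eqref{rho} becomes
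$$\rho[x,y]=\kappa[\chi x,\chi y]+\kappa[\chi'x,\chi'y].$$
On each copy of $D\otimes\End S_0$, the map $\kappa$ agrees with the projection defined by the corresponding copy of $\s$. Let $B$ be the locally finite part of $\End S_0$ for the first copy of $\s$. The components of positive degree in the last formula show that $\chi$ is a coordinatization.
\end{proof}

\subsection{The Lagrangian case}
Now let $p=p^\perp$ and $\m=\m_p$. Write $F=H\oplus H$ and $z=(z^0,z^1)$, with
$$p=\{z^1=0\},\qquad\omega(z,w)=\epsilon(z^0,w^1)+\epsilon(z^1,w^0).$$
Then $W$ is the algebra of differential operators on $P=S(V\otimes p)$: the element $u\otimes(h,0)$ is multiplication by $u\otimes h$, and $u\otimes(0,h)$ is $\{u\otimes h,\cdot\}$. We have $W_p=P\oplus\Der P$, and accordingly $\rho=\rho_0+\rho_1$. The coefficients of $\rho_1$ are the values of symbols on $\m$. For $s\in\s$, let $s^0,s^1\in\mathfrak p$ be the elements represented in $W$ by $\{q_s,\cdot\}$ and by $q_s\in P$. They send $z$ to $(sz^0,sz^1)$ and to $(sz^1,0)$.

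Let $B\subset\End S_0$ be the unital subalgebra generated by the elements $s^1$ and the spaces $\alpha(\m)$. By equivariance $[s^1,\alpha(\m^j)]\subset\alpha(\m^{j+1})$. By Lemma \ref{support}(a), $[\alpha(R),\beta(\m)]$ consists of coefficients of $\rho_1(L)$. Together with \eqref{comm}, this shows that $B$ is supercommutative and is normalized by $\mathfrak p$ and by all values of symbols.

For $f\otimes u\in P\otimes B$ put $\xi(f\otimes u)=\{f,\cdot\}\otimes u$.

\begin{lemma}\label{ham}
After replacing $S_0$ by a nonzero stable subspace and restricting all operators to it, there is a linear map $\chi:L_+\to\cH_+\otimes B$ with $\rho_1(x)=\xi(\chi x)$.
\end{lemma}

\begin{proof}
Regard a point $w\in F^2$ as a pair of $2\times2$ matrices $w^0,w^1$ with columns in $H$. Put $\delta_w=\det w^0$ and $\Sigma_w=w^1\adj(w^0)$, where $\adj$ is the adjugate. The $2\times2$ minors of $w$ are, up to sign, $\delta_w$, the entries of $\Sigma_w$, and $\det w^1$. Also $\delta_ww^1=\Sigma_ww^0$. So for $\lambda_2\geq2$, the parts of $R_\lambda$ of degree $0$ and $1$ in $w^1$ lie in the ideals generated by $\delta_w$ and by the entries of $\delta_w\Sigma_w$ respectively. The entries of the matrices
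$$\mathbf d=\delta_wz^1-\Sigma_wz^0,\qquad
\mathbf c=\delta_wz^1+\adj(\Sigma_w)z^0=w^0\bigl(\adj(w^0)z^1+\adj(w^1)z^0\bigr)$$
belong to $\mathfrak d$ and to $\mathfrak c$ respectively.

Let $\fa\subset B$ be the ideal generated by the spaces $\beta(\m)$, where $\beta$ has type $\lambda$ with $\lambda_2\geq2$. For such $\beta$, all types in the support of $[\alpha,\beta]$ have second row at least $2$. So $\fa$ is normalized by all values of symbols, as well as by $\mathfrak p$, and it carries stable subspaces to stable subspaces.

We claim that $\fa$ annihilates no nonzero stable subspace $S_1\subset S_0$. Suppose that it does. Restrict all operators to $S_1$, and let $C$ be the centralizer of $B$ in $\End S_1$. Then $[\rho(L),P\otimes C]\subset P\otimes C$, and $\kappa$ preserves $P\otimes C$ because $s^1\in C$. So the elements $x$ with $\rho(x)\in P\otimes C$ form an ideal of $L$. This ideal does not contain $\g$, hence is zero. On the other hand, let $\beta$ have type $\lambda$ with $\lambda_2\geq2$, so that $\beta(\m)=0$ on $S_1$. Then $\beta(R)$ commutes with the elements $s^1$. Since $[\alpha,\beta]$ vanishes on the multiples of the entries of $\mathbf d$, the space $\beta(R)=\beta(\delta_wR)$ also commutes with $\alpha(\m)$. Thus $\beta[Y]\in P\otimes C$, a contradiction. The claim gives $\fa^5S_0\neq0$.

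On $S_0$ the map $\alpha\beta$ vanishes on $\m^2\otimes R+R\otimes\m^2$. Applying Lemma \ref{support}(b) to $\mathbf d\otimes\mathbf c$, we see that $\alpha\beta$ vanishes on all multiples of the entries of
\begin{equation}\label{T}
\delta_w\bigl(z^1\otimes\adj(\Sigma_w)z^0-\Sigma_wz^0\otimes z^1\bigr).
\end{equation}
Let $\fa'\subset B$ be the ideal generated by the spaces $\beta(R\,\delta_w\tr\Sigma_w)$. Multiply \eqref{T} on the right by $\adj(z^0)\otimes\adj(z^0)$, and use $\adj\Sigma=\tr\Sigma-\Sigma$. For the matrices $\mathbf a=\alpha(\varphi\delta_z\Sigma_z)$ and $\mathbf b=\beta(\psi\delta_w\Sigma_w)$, with entries numbered $1,\dots,4$, we get $\mathbf a_i\mathbf b_j\equiv-\mathbf a_j\mathbf b_i$ modulo $\fa'$. A product of entries of five such matrices is therefore alternating in five indices modulo $\fa'$. Hence $\fa^5\subset\fa'$.

Subtracting from \eqref{T} its image under the flip of the two factors gives $\delta_w\tr\Sigma_w\,(z^1\otimes z^0-z^0\otimes z^1)$. So on $\fa^5S_0$ every symbol vanishes on the multiples of $z^1_iz^0_j-z^0_iz^1_j$, where $i,j$ number the matrix entries. Replace $S_0$ by $\fa^5S_0$. By the exactness of the Koszul complex, each symbol $\alpha$ of positive degree determines a map $\bar\alpha$ on the polynomials in $z^0$ without constant term such that
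$$\alpha(\varphi z^1_i)=\bar\alpha(\varphi z^0_i),\qquad\varphi\in\C[z^0].$$
If $\rho(x)=\alpha[X]$, this says that $\rho_1(x)=\xi(\bar\alpha[X])$. Since $\xi$ is injective on $\cH_+\otimes B$, the map $\chi$ is well defined.
\end{proof}

\begin{proposition}\label{poisson}
If $p$ is Lagrangian, then $L$ has a coordinatization with $B$ Poisson.
\end{proposition}

\begin{proof}
Take $S_0$, $B$ and $\chi$ as in Lemma \ref{ham}. Let $\mathfrak l\subset B\oplus\End S_0$ be spanned by the pairs $(s^1,s^0)$ and $(\bar\alpha(\varphi),\alpha(\varphi))$, where $\varphi\in\C[z^0]$ has no constant term. It contains the pairs $(l(\chi x),l(\rho_0x))$ for all $x\in L_+$ and all linear functions $l$ on $\cH$. For $(u,\hat u),(v,\hat v)\in\mathfrak l$ we have
$$[\hat u,v]=[u,\hat v],\qquad([\hat u,v],[\hat u,\hat v])\in\mathfrak l.$$
If one of the pairs is $(s^1,s^0)$, this follows from equivariance. If the pairs come from $\alpha,\varphi$ and $\beta,\psi$, take a frame $(X,Y)$ and write $[\alpha,\beta][X,Y]=\rho(x)$. Then $[\hat u,\hat v]$ is the coefficient of $\rho_0(x)$ belonging to $\varphi\otimes\psi$. Since $\rho_1(x)=\xi(\chi x)$, both $[\hat u,v]$ and $[u,\hat v]$ equal the same coefficient of $\chi(x)$.

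So $([\hat u,v],[\hat u,\hat v])$ is a Lie bracket on $\mathfrak l$. The surjection $S(\mathfrak l)\to B$ given by $(u,\hat u)\mapsto u$ is $\mathfrak l$-equivariant. Hence $B$ is a Poisson superalgebra with $\{u,\cdot\}=\ad\hat u$. Put $\iota(s)=s^1$. Then $\chi$ takes values in $\cA(B)$, is $\g$-linear, and is the identity on $\g$.

For $x\in L_+$, the commutator with $\rho(x)$ acts on $P\otimes B$ as $\{\chi x,\cdot\}$. So $[\rho x,\rho y]-\xi(f)\in P\otimes\End S_0$, where $f=\{\chi x,\chi y\}\in P\otimes B$. Write $f=\kappa f+\sum(q_s+s^1)f_s$, with $s$ running over a basis of $\s$. Then
$$\xi(f)=\xi(\kappa f)+\sum(q_s+s^1)\xi(f_s)+\sum f_s\{q_s,\cdot\}.$$
Apply the projection $\kappa$ of $W$. The first term is harmonic and the second is annihilated. The third differs from $\sum(\{q_s,\cdot\}+s^0)f_s$ by an element of $P\otimes\End S_0$, and $\kappa$ preserves the latter space. Thus $\rho_1[x,y]=\xi(\kappa f)$, that is, $\chi([x,y]_+)=(\kappa f)_+$.
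\end{proof}

Lemmas \ref{central} and \ref{vacuum} and the two propositions give our first main result.

\begin{theorem}\label{embedding}
Let $n\geq 8$. Every simple higher-spin superalgebra has a coordinatization. In particular, it is isomorphic to $\tL/Z(\tL)$ for a Lie subalgebra $\g\subset\tL\subset\cA(B)$, where $B$ is an associative or a Poisson coordinate algebra.
\end{theorem}

\section{Brackets in the reductions}

The next lemma recovers products in $B$ from brackets in $\cA(B)$.

\begin{lemma}\label{closure}
Let $k,l\geq1$, and let $J\subset\cA(B)_k$ and $J'\subset\cA(B)_l$ be $\g$-submodules with coefficient spaces $U$ and $U'$. Put $C_m=\cf_m([J,J'])$ and $Y=UU'+[U,U']$.
\begin{itemize}
\item[(a)] $[U,U']\subset C_{k+l}$.
\item[(b)] If the weights of $U'$ are at most $l-2$, then $Y\subset C_{k+l-2}+\cU[U,U']$.
\item[(c)] Let $r\geq1$ and $m=k+l-2r$, and let the weights of $U$ and $U'$ be at most $k-2r$ and $l-2r$ respectively. If $B$ is Poisson, then $\cU_{r-1}Y\subset\sum_{m'\geq m}C_{m'}$. If $B$ has a twisted involution and $J,J'\subset K(B)$, then $\cU_{r-1}Y\subset C_m+C_{m+2}$.
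\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma:P\otimes P\to(H\otimes H)\otimes P\otimes P$ be the biderivation which sends $(u\otimes h)\otimes(v\otimes h')$ to $(u,v)\,h\otimes h'$. Let $\Pi^j(f,g)\in P$ be obtained from $(\epsilon\Gamma)^j(f\otimes g)$ by multiplication. Before reduction the bracket is
\begin{equation}\label{bracket}
[f\otimes a,g\otimes b]=\sum_{j\geq0}\frac1{j!}\Pi^j(f,g)\otimes[a,b]_j.
\end{equation}
In the associative case $[a,b]_j=2^{-j}(ab-(-1)^jba)$. In the Poisson case $[a,b]_0=[a,b]$, $[a,b]_1=ab$, and the remaining terms vanish.

Assume the weight condition of (c), allowing also $r=0$, when it is automatic. Applying $\Gamma^r$, multiplying, and restricting to the null cone gives a map
$$T_r:J\otimes J'\to\bigl(\cH_m\otimes S^r(H\otimes H)\otimes U\otimes U'\bigr)^\s.$$
We show that $T_r$ is onto. Its image is a $\g$-submodule, so it suffices to show that the values at points of the null cone span $S^r(H\otimes H)\otimes U\otimes U'$.

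The modules $J$ and $J'$ contain the elements $\alpha[u_1,u_2]$ and $\beta[v_1,v_2]$, where $\alpha:\C[H^2]_k\to U$ and $\beta:\C[H^2]_l\to U'$ are $\s$-equivariant and each pair spans an isotropic subspace. The corresponding value at a point $Z$ is
$$(\alpha\otimes\beta)\Bigl(\bigl(\textstyle\sum(u_i,v_j)z_i\otimes w_j\bigr)^r\exp\bigl(\sum Z(u_i\otimes z_i)+\sum Z(v_j\otimes w_j)\bigr)\Bigr).$$
Every symmetric $6\times6$ matrix is a Gram matrix in $V$. So the numbers $(u_i,v_j)$ and the two linear forms in the exponent can be chosen freely. The span of the values thus contains all elements
$$(\alpha\otimes\beta)\Bigl(\varphi(z)\psi(w)\prod_{t=1}^rz_{i_t}\otimes w_{j_t}\Bigr).$$
By Cramer's rule it contains $S^r(H\otimes H)\otimes\alpha(\varphi\det^rz)\otimes\beta(\psi\det^rw)$. By the weight condition the last two factors span $U$ and $U'$. So $T_r$ is onto.

For an element of $J\otimes J'$ and $0\leq j\leq r$, let $F_j$ be the component of its image under $\Pi^{r-j}$ in $(S^j(\s)\cH_m\otimes U\otimes U')^\s$. We claim that $(F_0,\dots,F_r)$ takes all possible values. Let $\Delta:P\to S^2H\otimes P$ be the Laplacian. Its kernel is $\cH$, so the map
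$$\Delta^j:S^j(\s)\cH_m\to S^j(S^2H)\otimes\cH_m$$
is injective, hence bijective by dimension. On a product of two harmonic elements, $\Delta$ is a nonzero multiple of the symmetric part of $\Gamma$. So the elements $\Delta^jF_j$ are, up to nonzero constants, the components of $T_r$ for the decomposition $S^r(H\otimes H)=\bigoplus_jS^j(S^2H)\otimes(\Lambda^2H)^{\otimes(r-j)}$. The claim follows. By \eqref{bracket} we obtain
\begin{equation}\label{pieces}
\kappa\bigl((S^j(\s)\cH_m\otimes[U,U']_{r-j})^\s\bigr)\subset[J,J'],\qquad0\leq j\leq r.
\end{equation}

All weights of $\cU_rY$ are at most $m$ and congruent to $m$ modulo $2$. Hence \eqref{pieces} gives (a) when $r=0$. In the Poisson case it gives $\iota(\s)^r[U,U']+\iota(\s)^{r-1}UU'\subset C_m$. The same holds for all smaller $r$, which proves (c) in this case.

In the associative case $\bigoplus_{j\leq r}S^j(\s)\cH_m=U_r(\s)\cH_m$ inside $D$. So $\kappa$ maps the sum of the spaces $(S^j(\s)\cH_m\otimes[U,U']_i)^\s$, with $j\leq r$ and $i\in\{0,1\}$, onto $(\cH_m\otimes\cU_rY)^\s$. Such a space is skew for $\tau\otimes*$ if $i\equiv r-j$ modulo $2$, and symmetric otherwise. By \eqref{pieces}, $\cU_rY\cap B^m\subset C_m$. Likewise $\cU_{r-1}Y\cap B^{m+2}\subset C_{m+2}$. Since $\cU_{r-1}Y$ is $*$-stable, (c) follows.

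For (b) take $r=1$. Modulo $\cH\otimes\cU[U,U']$, the part of the bracket of degree $k+l-2$ is the image of $F_0$ under $a\otimes b\mapsto[a,b]_1$. The span of the values of $F_0$ contains all elements $(\alpha\otimes\beta)(\varphi(z)\psi(w)\epsilon(z_i,w_j))$. Cramer's rule for $w$ alone shows that they span $U\otimes U'$.
\end{proof}

We also need brackets which lower the degree. Let $\Omega\in U(\s)$ be the Casimir element which acts by $\ell^2$ on the simple module of dimension $\ell$, and put $c_i=(n/2-1+i)^2$. The zeros $c_i$ of the trace form below were found in \cite{JM}.

\begin{lemma}\label{lower}
Let $B$ be associative, let $j,k\geq1$, $l=j+k-1$ and $u\in\C[\Omega]$. Then in $\cA(B)$
$$[V_{(k,k)}\otimes1,\,V_{(l,l)}\otimes u]\supset V_{(j,j)}\otimes u\prod_{i=j}^{l-1}(\Omega-c_i).$$
\end{lemma}

\begin{proof}
It suffices to treat $B=U(\s)$. Then $\Omega$ is central, so we may take $u=1$. Here $\cA(B)\simeq D^\s$, and the isotypic component of $V_{(l,l)}$ is $V_{(l,l)}\otimes\C[\Omega]$. Let $\tr:D^\s\to\C[\Omega]$ be the projection onto the $\g$-invariants. It is a trace, because $\g$ generates $D^\s$. For $f,f'\in V_{(l,l)}$ we have $\tr(ff')=\langle f,f'\rangle\nu_l(\Omega)$ with $\deg\nu_l\leq l$.

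Realize $D$ as the differential operators on $V$. Then $D^\s$ acts on the harmonic polynomials $V_{(i)}$ with $\Omega=c_i$, and $\tr$ specializes to the normalized trace. The map $D^\s\to\End V_{(i)}$ is onto. The module $V_{(l,l)}$ does not occur in $\End V_{(i)}$ for $i<l$, and it occurs once for $i=l$. So $\nu_l$ is a nonzero multiple of $\prod_{i=0}^{l-1}(\Omega-c_i)$.

Let $f\in V_{(j,j)}$, $f'\in V_{(k,k)}$ and $f''\in V_{(l,l)}$. For reasons of degree, the component of type $(l,l)$ of $[f,f']$ lies in $V_{(l,l)}\otimes1$. It is not always zero: if $x,h,y$ is the standard triple of the highest root of $\g$, then $[x^j,[y,x^k]]=2jk\,x^l$. The identity $\tr(f[f',f''])=\tr([f,f']f'')$ now shows that the components of type $(j,j)$ of the brackets $[f',f'']$ span $V_{(j,j)}\otimes\nu_l/\nu_j$.
\end{proof}

\section{Classification of simple higher-spin superalgebras of bounded depth}

\begin{definition}
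An associative coordinate algebra $B$ with a twisted involution is \emph{admissible} if
\begin{itemize}
\item[(i)] its only $*$-stable ideals are $0$ and $B$;
\item[(ii)] $\cU$ is finite dimensional and, if $n$ is even, every simple $\cU$-module has dimension less than $n/2$.
\end{itemize}
Isomorphisms of admissible algebras are required to respect $\iota$ and $*$.
\end{definition}

\begin{proposition}\label{converse}
If $B$ is admissible, then $\hs(B)$ is a simple higher-spin superalgebra of bounded depth.
\end{proposition}

\begin{proof}
The weights of $B$ are bounded by (ii), and $K$ contains $V_{(l,l)}\otimes1$ for all odd $l$. It remains to show that a noncentral ideal $J$ of $K'$ equals $K'$.

An ideal of $\g$-invariants commutes with $K_+$, so $J_+\neq0$. Lemma \ref{closure}(b) with $J'=V_{(3,3)}\otimes1$ gives $\cf_k(J)\subset\cf_{k+4}(J)$ for $k\geq1$. Lemma \ref{closure}(c) with $r=1$ and $J'=K_l$, $l$ large, then shows that $\sum_{k\geq1}\cf_k(J)$ is an ideal of $B$. It is $*$-stable, so it equals $B$. The image of $\C[\Omega]$ is a finite-dimensional subspace of $B^2$. Therefore $V_{(l,l)}\otimes\C[\Omega]\subset J$ for large odd $l$.

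By (ii), $\Omega-c_i$ is invertible in the image of $\C[\Omega]$ for every $i\geq1$. Lemma \ref{lower} with $j=1$ gives $\g\subset J$. Hence $K_+=[\g,K']\subset J$ and $J=K'$.
\end{proof}

Now let $L$ be a simple higher-spin superalgebra with $a-b\leq N$ on all constituents. Let $\chi$ be a coordinatization, let $\tL$ be as in Lemma \ref{central}, and put
$$M_k=\cf_k(\tL),\qquad M_{\geq k}=\sum_{l\geq k}M_l\qquad(k\geq1).$$
The weights of $M_k$ lie in $[-N,N]$. We normalize $\chi$ in three ways.

If $B$ is associative, we may assume that it has a twisted involution and that $\tL\subset K(B)$. Indeed, replace $B$ by $B\times B^{\mathrm{op}}$, with the homomorphism $(\iota,-\iota)$ and $(a,b)^*=(\sigma b,a)$, and replace $\chi$ by $(\chi,-(\tau\otimes1)\chi)$.

If $B$ is Poisson, we may assume that it is $\Z$-graded as an associative algebra, with $M_k$ in degree $k-2$ and $\iota(\s)$ in degree $-2$. Indeed, replace $B$ by $B[t,t^{-1}]$, with the bracket $t^2[\cdot,\cdot]$ and the homomorphism $t^{-2}\iota$, and multiply $\chi$ by $t^{k-2}$ on $L_k$. By \eqref{bracket} this is again a coordinatization.

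In both cases we may then assume that $B$ is generated by $\iota(\s)+M_{\geq1}$. This space is a Lie subalgebra of $B$ by Lemma \ref{closure}(a).

\begin{lemma}\label{assoc}
The algebra $B$ is associative, $\cU$ is finite dimensional, and $B=M_{\geq k}$ for every $k$.
\end{lemma}

\begin{proof}
Let $Y_k$ be the span of the products and brackets of two elements of $M_{\geq k}$, and put $Q_k=\cU Y_k$. By Lemma \ref{closure}(c), $\cU_{r-1}Y_k\subset M_{\geq k}$ when $k\geq N+2r$. Comparing weights, we get $\iota(e)^{N+1}Y_k=0$ for large $k$. The conjugates of $e$ have no common zero in $\s^*\setminus\{0\}$. So the $\s$-stable left ideal generated by $e^{N+1}$ has finite codimension in $U(\s)$ and in $S(\s)$. Hence there is an $r_0$ such that
\begin{equation}\label{Q}
Q_k=\cU_{r_0}Y_k\subset M_{\geq k}\qquad\text{for all large }k.
\end{equation}
In particular, the weights of $Q_k$ lie in $[-N,N]$.

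For large $k$, Lemma \ref{closure}(a),(b) and the Leibniz rule give
$$M_1Q_k\subset Q_{k-1},\qquad(\iota(\s)+M_{\geq2})Q_k\subset Q_k.$$
Let $M_1^\pm$ be the weight spaces of $M_1$ of weight $\pm1$. By the Poincar\'e--Birkhoff--Witt theorem, $B$ is the sum of the spaces $(M_1^-)^i(M_1^+)^j(\iota(\s)+M_{\geq2})^r$. By the bound on weights, $(M_1^\pm)^{2N+1}Q_k=0$ for large $k$. Therefore $BY_k\subset Q_{k-4N}$ for large $k$.

The space $Y_k$ is stable under brackets with the generators of $B$, so $BY_k$ is a two-sided, respectively Poisson, ideal. The elements of $\tL$ with coefficients in $BY_k$ form an ideal of $\tL$. It contains $[\tL_{\geq k},\tL_{\geq k}]$, so it is not central by \eqref{nonab}. By Lemma \ref{central} it contains $\g$, that is, $1\in BY_k$. Thus $B=Q_k=M_{\geq k}$ for all large $k$. In particular $\iota(e)^{N+1}=0$, and $\cU$ is finite dimensional.

In the Poisson case, \eqref{Q} shows that $Q_k$ lies in degrees at least $2k-4-2r_0$. This is incompatible with $1\in Q_k$ for all large $k$.
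\end{proof}

\begin{lemma}\label{eventual}
Every element of $B^j$ lies in $M_m$ for all sufficiently large $m\equiv j$ modulo $4$.
\end{lemma}

\begin{proof}
Put $X_m=M_m+M_{m+2}$ and fix an even number $C\geq N+2$. By Lemma \ref{closure}(c),
\begin{equation}\label{window}
X_kX_l\subset X_m\quad\text{if }m\equiv k+l\ (\mathrm{mod}\ 2)\text{ and }\max(k,l)+C\leq m\leq k+l-C.
\end{equation}
It follows that for $p\geq2$ and even $k_1,\dots,k_p\geq2C$ we have $X_{k_1}\cdots X_{k_p}\subset X_m$ whenever $m$ is even and
$$\max k_i+(p-1)C\leq m\leq\sum k_i-(p-1)C.$$
For the induction step, place the product of the first $p-1$ factors in $X_{m'}$, where $m'=\min\bigl(m-C,\sum_{i<p}k_i-(p-2)C\bigr)$, and apply \eqref{window}.

By Lemma \ref{assoc}, $1$ is a finite sum of elements of spaces $M_k$ with even $k\geq4C$. Raising this sum to a large power $p$, we get $1\in X_{3pC}$. Multiplication by $1$ in \eqref{window} now gives $X_l\subset X_{l+C}\cap X_{l+C+2}$ for $l\geq3pC$. So each such $X_l$ lies in $X_m$ for all large $m$ of the same parity. It remains to note that $B=M_{\geq3pC}$ and $X_m\cap B^m=M_m$.
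\end{proof}

\begin{proposition}\label{full}
We have $\tL=K'(B)$, and $B$ is admissible.
\end{proposition}

\begin{proof}
For a finite-dimensional $\cU$-subbimodule $U\subset B$ put
$$K(U,m)=\bigoplus_{k\geq m}\bigl(\cH_k\otimes(U\cap B^k)\bigr)^\s,\qquad I(U)=\bigcap_m\,[K(U,m),K(U,m)].$$
Let $I$ be the directed union of the spaces $I(U)$. By Lemma \ref{eventual}, $K(U,m)\subset\tL$ for large $m$, so $I\subset\tL$. Let $x\in K_l$. Since $\dim\cU<\infty$, there is a finite-dimensional bimodule $U'\supset U$ with $[x,K(U,m)]\subset K(U',m-l)$ for all $m\geq l$. Hence $I$ is an ideal of $K$.

Choose an odd $j$ such that $\Omega-c_i$ is invertible in $\cU$ for all $i\geq j$. Lemma \ref{lower} with large odd $k$ gives $V_{(j,j)}\otimes1\subset I(\cU)$. So $I$ is a noncentral ideal of $\tL$, and it contains $\g$. Then $K_+=[\g,K]\subset I\subset\tL$, which means $\tL=K'$.

A nonzero $*$-stable ideal of $B$ defines a noncentral ideal of $K'$. The latter contains $\g$, so the former contains $1$. This proves (i).

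For (ii), suppose that $n$ is even and that $\cU$ has a simple module of dimension $n/2-1+i$ with $i\geq1$. Realize $D$ as the differential operators on $V$, let $Q$ be the quadratic form, and consider the $D$-module $X=\C[V][Q^{-1}]/\C[V]$. It is the direct sum of the spaces $Q^{-t}V_{(j)}$ with $t\geq1$ and $j\geq0$. For $f\in V_{(j)}$, the Laplacian sends $Q^{-t}f$ to a nonzero multiple of $(n/2-1+j-t)Q^{-t-1}f$. So $\Omega$ acts by $c_j$ on the isotypic component of $V_{(j)}$, and this component contains a simple $\s$-module of dimension $n/2-1+j$.

Let $B$ act on itself by left multiplication. Then $(X\otimes B)^\s$ is an $\cA(B)$-module. It has finitely many $\g$-types, and $V_{(i)}$ is among them. Its annihilator in $K'$ therefore contains $V_{(l,l)}\otimes1$ for large odd $l$, but does not contain $\g$. This contradicts Lemma \ref{central}.
\end{proof}

\begin{theorem}\label{main}
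Let $n\geq8$. The assignment $B\mapsto\hs(B)$ is a bijection from the isomorphism classes of admissible algebras to the isomorphism classes of simple higher-spin superalgebras of bounded depth. The multiplicities of $\hs(B)$ are finite if and only if $\dim B<\infty$.
\end{theorem}

\begin{proof}
The assignment is well defined by Proposition \ref{converse}, and it is surjective by Theorem \ref{embedding} and Proposition \ref{full}.

Suppose that $\hs(B_1)\simeq L\simeq\hs(B_2)$. The two identifications $L_+\simeq K(B_i)_+$ give a coordinatization with values in $K(B_1\times B_2)$. Let $B\subset B_1\times B_2$ be generated by its coefficients and by $\iota(\s)$. By Proposition \ref{full}, $B$ satisfies (i), so both projections $B\to B_i$ are injective. They are surjective because the coefficients of $K(B_i)_+$ span $B_i$. Hence $B_1\simeq B_2$.

For $a>0$, the multiplicity space of $V_{(a,b)}$ in $\hs(B)$ is $\Hom_\s(S^{a-b}H,B^{a+b})$. As the weights of $B$ are bounded, the last statement follows.
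\end{proof}

\begin{corollary}\label{series}
The simple higher-spin superalgebras of bounded depth with finite multiplicities are exactly the superalgebras $\hs(B)$ for the algebras $B$ below. Here $E=\bigoplus_\ell\C^\ell\otimes E_\ell$ is a nonzero finite-dimensional $\s$-supermodule, $\C^\ell$ is the simple module of dimension $\ell$, and $E_\ell=0$ if $n$ is even and $\ell\geq n/2$.
\begin{itemize}
\item[(a)] Special linear series: $B=B'\times B'^{\mathrm{op}}$ with $B'=\End E$.
\item[(b)] Queer series: $B=B'\times B'^{\mathrm{op}}$ with $B'=\End E\otimes\C[\theta]$, where $E$ is even, $\theta$ is odd and $\theta^2=1$.
\item[(c)] Orthosymplectic series: $B=\End E$, and $*$ is the adjoint for the form built from the invariant forms on the modules $\C^\ell$ and from nondegenerate even forms on the spaces $E_\ell$. The latter forms are all supersymmetric or all super-antisymmetric.
\item[(d)] Periplectic series: as in (c), with odd forms on the spaces $E_\ell$.
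\end{itemize}
In (a) and (b) the Lie superalgebra $K(B)$ is isomorphic to $\cA(B')$.
\end{corollary}

\begin{proof}
A finite-dimensional superalgebra satisfying (i) is either simple or a product of two simple ideals exchanged by $*$. A simple one is $\End E$ or $\End E\otimes\C[\theta]$. The second has no twisted involution, since an anti-automorphism multiplies $\theta$ by $\pm\mathrm i$ while $\sigma\theta=\theta$. An anti-automorphism of $\End E$ is the adjoint for a nondegenerate homogeneous bilinear form. The condition $\iota(s)^*=-\iota(s)$ says that the form is $\s$-invariant, and $x^{**}=\sigma x$ is the stated symmetry of the forms on the spaces $E_\ell$.
\end{proof}

The algebra $A_\ell=\cA(\End\C^\ell)$ is the algebra of higher symmetries of the $\ell$th power of the Laplacian on $\C^{n-2}$, see \cite{GS}, \cite{Mi} and \cite[Section 4]{JM}. It is a quotient of $U(\g)$, and it contains each $V_{(a,b)}$ with $a-b\in\{0,2,\dots,2\ell-2\}$ exactly once. Its finite-dimensional quotients for even $n$, which account for condition (ii), were found in \cite{JM} and \cite{LS}.

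\begin{corollary}
The multiplicity free simple higher-spin superalgebras of bounded depth are the Lie algebras $A_\ell/\C$ and the Lie algebras of skew elements of $A_\ell$. Here $\ell\geq1$, and $\ell<n/2$ if $n$ is even.
\end{corollary}

\begin{proof}
The multiplicities of the modules $V_{(a,a)}$ show that the symmetric and the skew part of $B^\s$ both have dimension at most one. In Corollary \ref{series} this leaves only (a) and (c) with $E$ simple. These give the two Lie algebras listed, and they are multiplicity free.
\end{proof}

\begin{remark}
For $n=8$, triality replaces the highest weights $(a-b)\omega_1+b\omega_2$ by $(a-b)\omega_4+b\omega_2$. In this form Theorem \ref{main} applies to the spectra of the six-dimensional conformal higher-spin superalgebras built from twistor oscillators, cf.\ \cite{GG}.
\end{remark}

\begin{remark}
Theorem \ref{main} does not cover the family $\cA(U(\s)/(\Omega-\lambda^2))$ of \cite{JM}, which has unbounded depth. In unbounded depth we prove only Theorem \ref{embedding}. The assumption $n\geq8$ provides isotropic subspaces of dimension four, and we make no claim for smaller $n$.
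\end{remark}

\end{document}
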